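\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

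\title{Continuous fibres for dominated self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a dominated, irreducible and strongly separated planar self-affine set of affinity dimension $s>1$. We impose one explicit condition on the matrix parts, which holds whenever the system induced on the backward Furstenberg directions is strongly separated. We prove that for \emph{every} line $\ell$ whose direction is not a forward Furstenberg direction,
\[
\cH^{s-1}(K\cap\ell)\approx\varrho(\ell),
\]
where $\varrho$ is a H\"older continuous function on the space of lines, namely the density of the projections of the natural measures on $K$. It follows that $0<\cH^s(K)<\infty$, that every projection of $K$ has non-empty interior, and that no quasisymmetry lowers the Hausdorff dimension of $K$. No genericity or Diophantine assumption is made. The main new tool is a drift argument along crossing lines.
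\end{abstract}

\maketitle

\section{Introduction}

Marstrand \cite{Mar} proved that a planar Borel set of Hausdorff dimension $s>1$ projects to a set of positive length in almost every direction, and meets almost every line in dimension at most $s-1$. For self-affine sets one hopes to replace ``almost every'' by ``every''. For the \emph{dimensions} of self-affine sets and of their projections, much of this has been achieved; see \cite{BHR} and the more recent \cite{BKK,CSWZ,LPZ}. Those results do not say whether a given projection contains an interval, or how large a given slice is.

Several other problems come down to such questions. Anttila and Rutar \cite{AR} showed that a dominated and strongly separated planar self-affine set $K$ is \emph{fibre stable}:
\begin{equation}\label{e:AR}
\dimA K=\eta+\max_{\ell}\dimH(K\cap\ell).
\end{equation}
Here $\ell$ runs over the lines in backward Furstenberg directions, and $\eta$ is the common Assouad dimension of the projections along these directions. They also note the shortage of tools for bounding all slices. B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} asked whether an irreducible self-affine set of dimension $s>1$ can have $\cH^s(K)>0$, and whether Marstrand's bound typically holds for all of its slices. B\'ar\'any \cite{Bar} showed that positivity of $\cH^s(K)$ is equivalent to a uniform bound on the densities of the projections of the K\"aenm\"aki measure, and gave examples of both behaviours. Finally, \cite{AR} determines the conformal Assouad dimension of irreducible sets. Lower bounds for conformal Hausdorff dimension are harder, since they require many large fibres of $K$ itself; Binder, Hakobyan and Li \cite{BHL} obtained them for carpets with uniform fibres.

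All of these problems concern one function on the space of lines: the density of the projected measure. We prove that it is H\"older continuous for every system in an explicit class with non-empty interior.

\subsection{Furstenberg directions and weights}
Let $(T_i)_{i\in\mathcal I}$ be a finite family of at least two invertible affine contractions $T_i(z)=A_iz+b_i$ of $\R^2$, with attractor $K$. For a word $w=i_1\cdots i_k$, write $T_w=T_{i_1}\circ\cdots\circ T_{i_k}$, $A_w=A_{i_1}\cdots A_{i_k}$ and $w^-=i_1\cdots i_{k-1}$. Let $\alpha_1(w)\ge\alpha_2(w)$ be the singular values of $A_w$, and put $\gamma(w)=\alpha_2(w)/\alpha_1(w)$.

The IFS is \emph{dominated} if $\gamma(w)$ decays exponentially in $|w|$, and \emph{irreducible} if the $A_i$ have no common invariant line. In the dominated case, the long axes of the ellipses $A_wB(0,1)$ and $A_w^{-1}B(0,1)$ accumulate on disjoint compact sets $Y_F,X_F\subset\RP$. These are the \emph{forward} and \emph{backward Furstenberg directions}, and they satisfy $Y_F=\bigcup_iA_iY_F$ and $X_F=\bigcup_iA_i^{-1}X_F$. The \emph{bounded neighbourhood condition} (BNC) of \cite{ABK} requires that
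\[
\sup_{z\in\R^2,\ 0<r<1}\#\{w:\alpha_2(w)\le r<\alpha_2(w^-),\ T_wK\cap B(z,r)\ne\varnothing\}<\infty.
\]
It follows from the strong separation condition.

By \emph{weights} we mean locally Lipschitz functions $p_i\colon\RP\setminus Y_F\to(0,1)$ with $\sum_ip_i=1$. Extend them to words by $p_{wi}(V)=p_w(V)p_i(A_w^{-1}V)$. For each $V$ this defines a probability measure on $\mathcal I^{\mathbb N}$. Its image $\mu_V$ on $K$ satisfies
\begin{equation}\label{e:rec}
\mu_V=\sum_ip_i(V)\,T_i\mu_{A_i^{-1}V}.
\end{equation}
We fix $V_0\in X_F$ and abbreviate $p_w=p_w(V_0)$. There are two main examples.
\begin{itemize}
\item For constant weights, $\mu_V$ does not depend on $V$ and is a self-affine measure.
\item Suppose the affinity dimension $s$ lies in $(1,2]$, so that $\sum_{|w|=k}\alpha_1(w)\alpha_2(w)^{s-1}$ has exponential growth rate zero. Then there are \emph{natural weights}, with $p_w\approx\alpha_1(w)\alpha_2(w)^{s-1}$; see \S\ref{ss:natural}. Each $\mu_V$ is then comparable to the K\"aenm\"aki measure.
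\end{itemize}

\subsection{Main results}
Our hypothesis says that no single backward direction is produced by too many words:
\begin{equation}\label{e:H}
\lim_{k\to\infty}\ \max_{W\in X_F}\ \sum_{\substack{|w|=k\\ W\in A_w^{-1}X_F}}\frac{p_w}{\alpha_1(w)}=0.
\end{equation}

\begin{itheorem}\label{t:A}
Let $(T_i)_{i\in\mathcal I}$ be dominated and irreducible and satisfy the BNC, and let $(p_i)_{i\in\mathcal I}$ be weights satisfying \eqref{e:H}. Then for every unit vector $\xi$ with $\xi^\perp\notin Y_F$, the image of $\mu_{\xi^\perp}$ under $z\mapsto\ip{\xi}{z}$ has a density $\varrho(\xi,\cdot)$. The function $\varrho(\xi,x)$ is locally H\"older continuous in $(\xi,x)$, with a fixed exponent.
\end{itheorem}

For the natural weights, \eqref{e:H} becomes a condition on the matrices alone:
\begin{equation}\label{e:Hs}
\lim_{k\to\infty}\ \max_{W\in X_F}\ \sum_{\substack{|w|=k\\ W\in A_w^{-1}X_F}}\alpha_2(w)^{s-1}=0.
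\end{equation}

\begin{itheorem}\label{t:B}
Let $(T_i)_{i\in\mathcal I}$ be dominated and irreducible and satisfy the BNC. Suppose that its affinity dimension $s$ lies in $(1,2]$ and that \eqref{e:Hs} holds. Let $\varrho$ be the density for the natural weights.
\begin{enumerate}
\item[(i)] For every line $\ell=\{z:\ip{\xi}{z}=x\}$ with $\xi^\perp\notin Y_F$,
\[
\cH^{s-1}(K\cap\ell)\approx\varrho(\xi,x),
\]
with constants locally uniform in $\xi$. There is $c>0$ such that $\dimH(K\cap\ell)\le s-1-c$ whenever $\varrho(\xi,x)=0$.
\item[(ii)] $0<\cH^s(K)<\infty$ and $\dimA K=\dimH K=s$.
\item[(iii)] Every orthogonal projection of $K$ is the closure of its interior.
\item[(iv)] $\dimH F(K)\ge s$ for every quasisymmetry $F$ from $K$ onto a metric space. That is, $K$ is minimal for conformal Hausdorff dimension.
\end{enumerate}
\end{itheorem}

We add some remarks on these statements.
\begin{enumerate}
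\item If the sets $A_i^{-1}X_F$ are pairwise disjoint, then the sum in \eqref{e:Hs} has a single term and the condition is automatic. Separation of this kind goes back to Hueter and Lalley \cite{HL}. In \S\ref{ss:examples} we give open sets of such systems, with $s$ near any prescribed value in $(1,2)$.
\item The translations enter only through the BNC, and there is no exceptional set of parameters. Intervals in projections of Cantor sets are usually obtained only after a perturbation, as in the theorem of Moreira and Yoccoz \cite{MY}. The analogue of Theorem~\ref{t:A} for self-similar measures with dense rotations is false \cite{Rap}.
\item Parts (i) and (ii) evaluate the right side of \eqref{e:AR}, and give a positive answer to both questions from \cite{BKY} for every system in our class. Part (iv) is the Hausdorff counterpart of the minimality result in \cite{AR}.
\item Some hypothesis like \eqref{e:Hs} is needed. There are dominated, irreducible and strongly separated sets with $1\le\dimH K<\dimA K$ \cite{BKY}. They are built from a carpet, that is, from many maps which share a backward direction.
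\end{enumerate}
We have not been able to treat systems for which \eqref{e:Hs} fails.

\begin{question}
Do parts (iii) and (iv) of Theorem~\ref{t:B} hold without \eqref{e:Hs}?
\end{question}

\subsection{Outline of paper}
Section~\ref{s:prelim} collects the geometry of dominated systems. Section~\ref{s:drift} contains an entropy lemma which does not involve self-affinity. In Section~\ref{s:flat} we use it to prove the central estimate, Theorem~\ref{t:flat}: the positions at which a line crosses the cylinders of $K$ cannot concentrate on a small set. Section~\ref{s:cont} proves Theorem~\ref{t:A}, and Section~\ref{s:cons} proves Theorem~\ref{t:B}.

Several ideas are borrowed. Extracting translation invariance from two nearby trajectories is the principle behind the low entropy method \cite{EKL} and the exponential drift \cite{BQ}. Multiscale entropy arguments for projections follow Hochman \cite{Hoc}, and the comparison of two nearby projections appears in work of Wu \cite{Wu}. Related non-concentration hypotheses are used for incidence problems in \cite{CSWZ}. Passing from full dimension and Fourier decay to a density is an idea of Shmerkin \cite{Shm}; compare also the last phase of \cite{BFLM}. For constant weights, the Fourier decay we need is due to Li and Sahlsten \cite{LS}. Part (iv) follows the strategy of \cite{BHL}. None of these results is used as an input.

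\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\approx g$ if also $g\lesssim f$. We write $H$ for Shannon entropy, $h$ for differential entropy, $I$ for mutual information and $\mathrm{KL}$ for relative entropy, all with natural logarithms. We put $\Lambda_\delta=\{w:\alpha_1(w)\le\delta<\alpha_1(w^-)\}$. A \emph{cut set} is a finite set of words containing exactly one prefix of each infinite word.

\section{Domination and tubes}\label{s:prelim}
Until the end of Section~\ref{s:cont} we assume the hypotheses of Theorem~\ref{t:A}. After conjugating by a similarity, we have $0\in K\subset B(0,1)$ and the horizontal direction belongs to $Y_F$.

\subsection{Geometric lemmas}
We use two standard facts; see \cite[\S2]{ABK} and \cite[\S3.1]{AR}.
\begin{itemize}
\item $\|A_w|Y\|\approx\alpha_1(w)$ for all $Y\in Y_F$ and all words $w$.
\item There are compact sets $\cX\subset\RP\setminus Y_F$, containing $X_F$ and arbitrarily close to it, with $A_i^{-1}\cX\subset\cX$ for all $i$. They can be chosen so that each compact subset of $\RP\setminus Y_F$ is mapped into $\cX$ by $A_w^{-1}$ for all long words $w$.
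\end{itemize}
We fix such a set $\cX$ in Lemma~\ref{l:tree}. A vector $\xi\ne0$ is \emph{admissible} if $\xi^\perp\in\cX$. We identify the affine function $\psi(z)=\ip{\xi}{z}+y$ with the pair $(\xi,y)$. We call $\psi$, and the line $\{\psi=0\}$, admissible if $\xi$ is admissible. Put
\[
\psi_w=\psi\circ T_w=(\xi_w,y_w),\qquad\text{so that}\qquad \xi_w=A_w^\top\xi,\quad \xi_w^\perp=A_w^{-1}\xi^\perp.
\]
For $M<|\xi|$, let $\Lambda(\xi,M)$ be the cut set of words with $|\xi_w|\le M<|\xi_{w^-}|$.

\begin{lemma}\label{l:geom}
For admissible $\xi$, directions $V,V'\in\cX$, vectors $z\in\R^2$ and words $w$,
\begin{align}
|\xi_w|&\approx\alpha_1(w)|\xi|,\label{e:G1}\\
\angle(A_w^{-1}V,A_w^{-1}V')&\approx\gamma(w)\angle(V,V'),\label{e:G2}\\
|A_wz|&\lesssim\alpha_2(w)|z|+|\ip{\xi}{A_wz}|/|\xi|.\label{e:G3}
\end{align}
\end{lemma}
\begin{proof}
Let the unit vector $e$ span a line in $Y_F$. Then $A_we$ has length $\approx\alpha_1(w)$ and spans a line in $Y_F$, which is uniformly transverse to $\xi^\perp$. Hence $|\ip{\xi_w}{e}|\gtrsim\alpha_1(w)|\xi|$, which gives \eqref{e:G1}. Next, \eqref{e:G2} follows from \eqref{e:G1} and $|\xi_w\wedge\xi_w'|=|\det A_w||\xi\wedge\xi'|$. Finally, write $z=z'+z''$ with $z'\parallel\xi_w$ and $z''\perp\xi_w$. Then $|A_wz'|\le\alpha_1(w)|\ip{\xi_w}{z}|/|\xi_w|$ and $|A_wz''|=|\det A_w||\xi||z''|/|\xi_w|$, and \eqref{e:G3} follows.
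\end{proof}

By \eqref{e:G1}, $\alpha_j(wv)\approx\alpha_j(w)\alpha_j(v)$ for $j=1,2$. By \eqref{e:G2} and the Lipschitz property of the weights,
\begin{equation}\label{e:dist}
p_w(V)/p_w(V')=1+O(\angle(V,V'))\qquad(V,V'\in\cX).
\end{equation}
Thus $p_{wv}\approx p_wp_v$, and $\mu_V$ has density $1+O(\angle(V,V'))$ with respect to $\mu_{V'}$. Write $\mu=\mu_{V_0}$.

An infinite word has boundedly many prefixes with $\alpha_1$ of a given order of magnitude. So if the words in $\cW$ have comparable $\alpha_1$, and $T_wK\subset E$ for all $w\in\cW$, then $\sum_{w\in\cW}p_w\lesssim\mu(E)$.

\subsection{Non-concentration of directions}
Put $a_w=p_w/\alpha_1(w)$. The following lemma is the only place where \eqref{e:H} is used.

\begin{lemma}\label{l:tree}
There are $k_0\in\mathbb N$, $r_0>0$ and a choice of $\cX$ with the following property. Let $\cW\subset\mathcal I^k$. Suppose that for every word $v$ whose length is a multiple of $k_0$ there is $W(v)\in\RP$ such that
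\[
\dist(W(v),A_g^{-1}\cX)\le r_0\quad\text{whenever $|g|=k_0$ and some word of $\cW$ ends in $gv$.}
\]
Then $\sum_{w\in\cW}a_w\lesssim2^{-k/k_0}$. In particular, $a_w\lesssim2^{-|w|/k_0}$ for every word $w$.
\end{lemma}
\begin{proof}
Choose $C$ with $a_{wv}\le Ca_wa_v$. Choose $k_0$ so that the sums in \eqref{e:H} with $k=k_0$ are at most $1/(2C)$. By compactness there is $r_0>0$ such that any of the sets $A_g^{-1}X_F$, $|g|=k_0$, which lie within $2r_0$ of a common point have non-empty intersection. So if $\cX$ is close enough to $X_F$, then for every $W\in\RP$,
\[
\sum\{a_g:|g|=k_0,\ \dist(W,A_g^{-1}\cX)\le r_0\}\le1/(2C).
\]
Apply this to the successive blocks of $k_0$ letters, starting from the end of the word.
\end{proof}

\begin{lemma}\label{l:dir}
There is $c>0$ with the following property. Let $W\in\RP$ and $0<r<1$, and let $\cW$ be a set of words with comparable $\alpha_1$, all of length at least $\log(1/r)$. Then
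\[
\sum_{\substack{w\in\cW\\ \dist(W,A_w^{-1}\cX)\le r}}p_w\lesssim r^c
\qquad\text{and}\qquad
\sum_{\substack{w\in\cW\\ \dist(W,A_wY_F)\le r}}p_w\lesssim r^c.
\]
\end{lemma}
\begin{proof}
Let $j=\lfloor c'\log(1/r)\rfloor$ with $c'>0$ small. We may assume that $r$ is small, and we use that each $A_i$ acts on $\RP$ as a bi-Lipschitz map.

For the first sum, the suffixes of length $jk_0$ of the words involved satisfy the hypothesis of Lemma~\ref{l:tree} with $W(v)=A_vW$. Their total weight is therefore $\lesssim2^{-j}$. The words of $\cW$ with a given suffix $v$ have total weight $\lesssim p_v$, and the first bound follows.

By irreducibility, $Y_F$ is not a single point. Since $\diam A_gY_F\to0$ as $|g|\to\infty$, there are words $g_1,g_2$ of equal length $k_1$ with
\begin{equation}\label{e:two}
A_{g_1}Y_F\cap A_{g_2}Y_F=\varnothing.
\end{equation}
If $|u|\le jk_1$, then at most one of the sets $A_{ug_1}Y_F$, $A_{ug_2}Y_F$ comes within $r$ of $W$. So the total weight of the words $u$ with $\dist(W,A_uY_F)\le r$ drops by a fixed factor in each of the first $j$ blocks of $k_1$ letters. This gives the second bound.
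\end{proof}

\subsection{Tubes}
For $t\ge1$, let
\[
U(t)=\sup\{\mu\{|\psi|\le1\}:\psi=(\xi,y)\text{ admissible},\ |\xi|=t\}.
\]
Then $U$ is non-increasing, $U(t)\le2U(2t)$ and $U(t)\gtrsim1/t$. If $|\xi|=tt'$, then decomposing $\mu$ along $\Lambda(\xi,t')$ gives $\mu\{|\psi|\le1\}\lesssim U(t')\mu\{|\psi|\le3t'\}$. Hence $U(tt')\lesssim U(t)U(t')$. By Fekete's lemma there is $D\in[0,1]$ with
\begin{equation}\label{e:D}
t^{-D}\lesssim U(t)\le t^{-D+o(1)}.
\end{equation}
We will see that $D=1$. Put $q_w=p_w\alpha_1(w)^{-D}$, so that $q_w\le a_w$ and $q_{wv}\approx q_wq_v$.

\begin{lemma}\label{l:tube}
Let $\ell$ be an admissible line. Let $\cW$ be a set of words $w$ such that $\alpha_1(w)\ge1/t$ and $T_wK$ lies within $O(\alpha_1(w))$ of $\ell$. Then $\sum_{w\in\cW}q_w\le t^{o(1)}$ as $t\to\infty$, uniformly in $\ell$ and $\cW$.
\end{lemma}
\begin{proof}
The words with $\alpha_1(w)\approx\delta$ contribute $\lesssim\delta^{-D}U(1/\delta)$. Sum over dyadic $\delta$ and use \eqref{e:D}.
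\end{proof}

\section{A drift lemma}\label{s:drift}
Consider two random lines, whose slopes are essentially fixed and different, and which cross above a random point $z$. Suppose each line, taken alone, is almost independent of $z$. Moving $z$ slightly displaces one family of lines relative to the other, yet the two families must still match. So the law of the crossing height is almost invariant under the displacement. If $z$ can be moved by every order of magnitude, this law has almost maximal entropy.

\begin{lemma}\label{l:drift}
Let $M\to\infty$ along a sequence, and let $L=\lfloor\log_2M\rfloor$. For each $M$, let $\cC$, $v$, $P=(S,Y)$ and $P'=(S',Y')$ be finitely valued random variables, with $P,P'\in\R^2$. Let $z$ be a real function of $v$, and put $Z=Y+z(v)S$ and $Z'=Y'+z(v)S'$. Assume the following.
\begin{enumerate}
\item[(a)] There are numbers $\beta$ with $|\beta|\approx M$ such that, uniformly, $S=o(M)$, $S'=\beta+o(M)$ and $|Z-Z'|\lesssim1$.
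\item[(b)] $I(P;v\mid\cC)+I(P';v\mid\cC)=o(L)$.
\item[(c)] For every $\eta>0$ there is $\eta'>0$ such that, for large $M$ and all but $\eta L$ of the $j\in\{1,\dots,L\}$, there is a random variable $\tilde v$ for which $(\cC,P,\tilde v)$ has the law of $(\cC,P,v)$ and
\[
\PP\bigl(\eta'2^{-j}\le|z(\tilde v)-z(v)|\le\eta2^{-j}\bigr)\ge1-\eta.
\]
\end{enumerate}
Then $H(\lfloor Z\rfloor\mid\cC,v)\ge(1-o(1))\log M$.
\end{lemma}

\begin{proof}
Let $\zeta$ have density $\frac12e^{-|x|}$. For a probability measure $\nu$ on $\R$, let $\nu_\sigma$ be the density of the convolution of $\nu$ with the law of $\sigma\zeta$. We use two properties of this kernel.
\begin{itemize}
\item The function $\log\nu_\sigma$ is $(1/\sigma)$-Lipschitz. Moving the mass of $\nu$ by at most $d$ changes it by at most $d/\sigma$.
\item Let $\zeta'$ be independent of $\zeta$, equal to $0$ with probability $1/4$ and otherwise distributed as $2\zeta$. Then $\zeta+\zeta'$ has the law of $2\zeta$, as one checks with characteristic functions.
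\end{itemize}
Let $i$ be uniform on $\{0,\dots,L-1\}$ and put $\sigma=2^i$. We take $i,\zeta,\zeta'$ independent of everything else. Call a random function \emph{flat at $Z$} if, for each fixed $W$, its oscillation on $[Z-W\sigma,Z+W\sigma]$ tends to $0$ in probability.

\emph{Step 1: forgetting $v$.} Let $\nu$ and $\nu'$ be the laws of $Z$ and $Z'$ given $(\cC,v)$. For $z\in\R$, let $\lambda^z$ and $\kappa^z$ be the laws of $Y+zS$ and $Y'+zS'$ given $\cC$ alone. From now on $z=z(v)$. We claim that
\[
g_\sigma=\log(\nu_\sigma/\lambda^z_\sigma)
\]
is flat at $Z$.

Put $d_i=\EE\,\mathrm{KL}(\nu_{2^i}\|\lambda^z_{2^i})$. By the data processing inequality, $0\le d_{i+1}\le d_i\le I(P;v\mid\cC)$. Consider
\[
r=g_\sigma(Z+\sigma\zeta)-g_{2\sigma}(Z+\sigma\zeta+\sigma\zeta').
\]
For fixed $i$ we have $\EE r=d_i-d_{i+1}$ and $\EE e^{-r}=1$. Averaging over $i$ and using (b) gives $\EE(e^{-r}-1+r)\to0$, so $r\to0$ in probability. The law of $(\zeta,\zeta+\zeta')$ dominates a multiple of Lebesgue measure on each compact subset of $\R^2$, and $g_\sigma$ is $(2/\sigma)$-Lipschitz. The claim follows.

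In the same way, $\log(\nu'_\sigma/\kappa^z_\sigma)$ is flat at $Z'$. By (a), $|Z-Z'|\lesssim1$ and $|\log(\nu_\sigma/\nu_\sigma')|\lesssim1/\sigma$. Since $\sigma\to\infty$ in probability, both
\[
\log(\nu_\sigma/\kappa^z_\sigma)\qquad\text{and}\qquad G^z=\log(\lambda^z_\sigma/\kappa^z_\sigma)
\]
are flat at $Z$.

\emph{Step 2: moving $z$.} Fix $\eta>0$, and take $\tilde v$ from (c) with $j=L-i$; for exceptional $j$ put $\tilde v=v$. Let $\tilde z=z(\tilde v)$ and $t=(\tilde z-z)\beta$. Outside an event of probability $O(\eta)$,
\begin{equation}\label{e:t}
\eta'\sigma\lesssim|t|\lesssim\eta\sigma.
\end{equation}
Flatness of $G^z$ at $Z$ is a statement about the law of $(\cC,P,v)$ only. Hence $G^{\tilde z}$ is flat at $Y+\tilde zS$.

On the event \eqref{e:t}, assumption (a) gives $Y+\tilde zS=Z+o(\sigma)$. It also gives, uniformly in $x$,
\[
\log\lambda^{\tilde z}_\sigma(x)=\log\lambda^z_\sigma(x)+o(1),\qquad
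\log\kappa^{\tilde z}_\sigma(x)=\log\kappa^z_\sigma(x-t)+o(1).
\]
Therefore $G^z(x)-G^{\tilde z}(x)=\log\kappa^z_\sigma(x-t)-\log\kappa^z_\sigma(x)+o(1)$. Put $\phi=\log\nu_\sigma$. By Step 1, on the event \eqref{e:t} the function $\phi(\cdot-t)-\phi$ is flat at $Z$.

\emph{Step 3: entropy.} Fix $W$, and let $|x-Z|\le W\sigma$ and $|u|\le W\sigma$. On the event \eqref{e:t}, write $u=kt+O(\eta\sigma)$ with an integer $|k|\lesssim W/\eta'$. Telescoping and the Lipschitz bound give
\[
|\phi(x+u)+\phi(x-u)-2\phi(x)|\le O(\eta)+o(1),
\]
where the $o(1)$ tends to $0$ in probability, uniformly in $x$ and $u$. As $\eta$ was arbitrary, these second differences tend to $0$ in probability. They are also bounded by $2|u|/\sigma$.

Now take $x=Z+\sigma\zeta$ and $u=\sigma\zeta'$. Gibbs' inequality gives $h(\nu_{2\sigma})\le-\int\nu_{2\sigma}\phi$, and $\zeta'$ is symmetric. So
\[
\EE\bigl(h(\nu_{2\sigma})-h(\nu_\sigma)\bigr)\le\tfrac12\,\EE\bigl(2\phi(x)-\phi(x+u)-\phi(x-u)\bigr)\to0.
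\]
The left side equals $L^{-1}\EE(h(\nu_{2^L})-h(\nu_1))$. Finally, $h(\nu_{2^L})\ge\log M-O(1)$ and $\EE h(\nu_1)\le H(\lfloor Z\rfloor\mid\cC,v)+O(1)$.
\end{proof}

\section{Flatness of fibres}\label{s:flat}
Given a large $M$, a \emph{cell} is a set $\Omega\times[k,k+1)$ in $(\xi,y)$-space, where $k\in\mathbb Z$ and $\Omega$ is a square of the grid of side $1/M$. A union $\cB$ of cells is \emph{$c$-thin} if it lies in $\{|y|\le3M\}$ and has at most $M^{1-c}$ cells above each square.

\begin{theorem}\label{t:flat}
There is $\varepsilon>0$ with the following property. For every $c>0$ there is $\delta>0$ such that, if $N$ is large, $M=N^\varepsilon$, $\psi=(\xi,y)$ is admissible with $|\xi|=N$, and $\cB$ is $c$-thin, then
\[
\sum_{w\in\Lambda(\xi,M),\ \psi_w\in\cB}q_w\le N^{-\delta}.
\]
\end{theorem}

Lemma~\ref{l:tube} bounds this sum by $N^{o(1)}$, so the point is the power saving. Suppose that there is none. There are far more words than cells, so by pigeonholing we find many pairs $uv$ and $u'v$ which end in the same cell. Hypothesis \eqref{e:H} lets us arrange that the lines of $\psi_u$ and $\psi_{u'}$ cross at a prescribed angle. Since Lemma~\ref{l:tube} is almost an equality, the ending $v$ is almost independent of the fine position of either line, and it branches at most scales. The drift lemma then shows that the final positions have nearly full entropy, which is impossible in a thin set.

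\begin{proof}
We choose $\varepsilon$ in Step 1. Suppose the conclusion fails for some $c$. Then along a sequence $N\to\infty$ there are $\psi$ and $\cB$ such that
\[
\cE=\{w\in\Lambda(\xi,M):\psi_w\in\cB\}\qquad\text{satisfies}\qquad\sum_{w\in\cE}q_w\ge N^{-o(1)}.
\]
Put $L=\lfloor\log_2M\rfloor$, so that $o(\log N)=o(L)$. Write $V_u=A_u^{-1}\xi^\perp$. If $w=w_1w_2w_3\in\cE$, then $|\psi_{w_1}(T_{w_2w_3}0)|\le3M$ and $|\xi_{w_1}|\approx M/\alpha_1(w_2w_3)$. Hence
\begin{equation}\label{e:over}
T_{w_2}K\text{ lies within }O(\alpha_1(w_2))\text{ of the line }\{\psi_{w_1}=0\}.
\end{equation}

\emph{Step 1: crossing pairs.} Say that $w,w'\in\cE$ \emph{cross} if $\psi_w$ and $\psi_{w'}$ lie in the same cell, and $w=uv$ and $w'=u'v$ with
\begin{equation}\label{e:cross}
\alpha_1(v)\le M^{-10},\qquad\angle(V_u,V_{u'})\approx\alpha_1(v).
\end{equation}
The implicit constants are those of the following observation. Suppose $w=u_0v_0$ and $w'=u_0'v_0$, where $|v_0|\ge C_1\log M$ and $\angle(V_{u_0},V_{u_0'})>r_0$. Consider the splittings $v_0=v_1v$. As $v_1$ grows, the ratio $\gamma(v_1)/\alpha_1(v)$ moves from above $1$ to below $1$ by bounded factors. So some splitting has $\gamma(v_1)\approx\alpha_1(v)$. For this splitting $|v_1|\lesssim|v|+1$, so $\alpha_1(v)\le M^{-10}$ if the constant $C_1$ is large. By \eqref{e:G2}, condition \eqref{e:cross} holds with $u=u_0v_1$ and $u'=u_0'v_1$.

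Let $\cE'\subset\cE$ contain no crossing pair. Divide $\cE'$ into classes according to the length of $w$, the cell of $\psi_w$, and the last $k_0\lceil C_1\log M\rceil$ letters of $w$. There are $\lesssim M^{C_2}\log N$ classes, where $C_2$ does not depend on $\varepsilon$.

Each class satisfies the hypothesis of Lemma~\ref{l:tree}. Indeed, for a short suffix the preceding block is unique. For a longer suffix $v_0$, the observation shows that the directions $V_{u_0}$, with $u_0v_0$ in the class, are within $r_0$ of each other; and $V_{u_0}\in A_g^{-1}\cX$ if $u_0$ ends in $g$. Since $|w|\gtrsim\log(N/M)$, each class has total $q$-weight $\lesssim(M/N)^{c_1}$ for a constant $c_1>0$. We fix $\varepsilon$ so small that
\[
\sum_{w\in\cE'}q_w\le N^{-c_1/2}\qquad\text{for large $N$.}
\]

Take a measure on ordered crossing pairs, of maximal total mass subject to the sum of its two marginals being at most $q$. The words at which this constraint is strict contain no crossing pair. So the measure has mass at least $N^{-o(1)}$. For each pair we fix a decomposition $(u,u',v)$ as in \eqref{e:cross}.

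\emph{Step 2: coordinates.} Let $R$ be a power of two with $R\approx M/\alpha_1(v)$. Then $|\xi_u|\approx|\xi_{u'}|\approx R\gtrsim M^{11}$. The horizontal direction is not in $\cX$, so we may write
\[
\psi_u(z_1,z_2)=\lambda(z_1-\theta z_2-t),\qquad|\lambda|\approx R,\quad|\theta|\lesssim1,
\]
and similarly for $\psi_{u'}$ with parameters $(\theta',t',\lambda')$. We claim that
\begin{equation}\label{e:close}
|\theta-\theta'|\approx M/R,\qquad|t-t'|\lesssim M/R,\qquad|\lambda-\lambda'|\lesssim R/M^2.
\end{equation}
The first estimate is \eqref{e:cross}. The second holds because both lines pass within $O(M/R)$ of $T_v0$. For the third, the vectors $\xi_{uv}=\lambda A_v^\top(1,-\theta)$ and $\xi_{u'v}=\lambda'A_v^\top(1,-\theta')$ differ by $O(1/M)$. Replacing $\theta'$ by $\theta$ changes the second vector by only $O(M^2/R)$, and $|A_v^\top(1,-\theta)|\approx M/R$.

Divide $(\theta,t,\lambda)$-space into a grid of boxes with sides $M/(RL)$, $M/R$ and $R/M^2$. By \eqref{e:close}, there are $O(L)$ possible offsets between the box of $u$ and the box of $u'$. There are also $O(\log N)$ possible values of $R$. We restrict to the most popular $R$ and offset, and normalize. This gives a random triple $(u,u',v)$ with
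\begin{equation}\label{e:crit}
\PP(u,v)\le N^{o(1)}q_{uv},\qquad\PP(u',v)\le N^{o(1)}q_{u'v}.
\end{equation}
Let $\cC$ be the box of $u$. It is a function of $u$, and also a function of $u'$. Let $(\theta_\cC,t_\cC,\lambda_\cC)$ be its lower corner, and put
\[
S=R(\theta-\theta_\cC),\quad Y=R(t-t_\cC),\quad S'=R(\theta'-\theta_\cC),\quad Y'=R(t'-t_\cC).
\]
Let $z(v)$ be the second coordinate of $T_v0$, and define $Z$ and $Z'$ as in Lemma~\ref{l:drift}. Then
\[
Z=R\,\omega-Ry_{uv}/\lambda,\qquad Z'=R\,\omega-Ry_{u'v}/\lambda',
\]
where $\omega$ is the value of $z_1-\theta_\cC z_2-t_\cC$ at $T_v0$.

We have $|y_{uv}-y_{u'v}|\le1$, $|y_{uv}|\le3M$ and $\lambda/\lambda'=1+O(M^{-2})$. So $|Z-Z'|\lesssim1$. Moreover $S=O(M/L)$ and $S'=\beta+O(M/L)$, where $\beta$ is determined by the offset and $|\beta|\approx M$. This verifies assumption (a) of Lemma~\ref{l:drift}.

The pair $(\cC,v)$ determines $\omega$, determines $\lambda$ up to a factor $1+O(M^{-2})$, and determines $\xi_{uv}$ up to an error $O(1/M)$. Since $\cB$ is $c$-thin, it confines $Z$ to $O(M^{1-c})$ unit intervals. Thus
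\begin{equation}\label{e:small}
H(\lfloor Z\rfloor\mid\cC,v)\le(1-c)\log M+O(1).
\end{equation}
It remains to verify assumptions (b) and (c), since \eqref{e:small} then contradicts Lemma~\ref{l:drift}.

\emph{Step 3: independence.} If a probability vector $\pi$ is supported on a set $\cW$ of words, then Jensen's inequality gives
\begin{equation}\label{e:jensen}
\sum_g\pi_g\log\frac{\pi_g}{q_g}\ge-\log\sum_{g\in\cW}q_g,\qquad
\sum_g\pi_g\log^+\frac{q_g}{\pi_g}\le\log\Bigl(1+\sum_{g\in\cW}q_g\Bigr).
\end{equation}
By \eqref{e:crit} and $q_{uv}\approx q_uq_v$,
\[
\EE\log\frac{\PP(u)}{q_u}+I(u;v\mid\cC)+\EE\log\frac{\PP(v\mid\cC)}{q_v}=\EE\log\frac{\PP(u,v)}{q_uq_v}\le o(L).
\]
By \eqref{e:over}, Lemma~\ref{l:tube} applies to the set of possible $u$. It also applies to the set of possible $v$ for a given $\cC$, because $\cC$ determines the line $\{\psi_u=0\}$ to precision $O(M/R)$ and $\alpha_1(v)\approx M/R$. By \eqref{e:jensen}, the first and third terms on the left are at least $-o(L)$. Hence $I(u;v\mid\cC)=o(L)$. The same argument applies to $u'$, and (b) follows.

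\emph{Step 4: branching.} For $j\le3L$, let $v^{[j]}$ be the shortest prefix of $v$ with $\alpha_2\le2^{-j}$; it exists by \eqref{e:cross}. We claim that for every $\eta_1>0$,
\begin{equation}\label{e:branch}
\lim_{m\to\infty}\limsup_{N\to\infty}\frac1L\sum_{j=0}^{2L}\PP\Bigl(\PP\bigl(v^{[j+m]}\mid u,v^{[j]}\bigr)>\eta_1\Bigr)=0.
\end{equation}

Fix a large $m$ and a residue class modulo $m$. Cut $v$ at the prefixes $v^{[j]}$ with $j\le2L+m$ in this class. This gives $v=v_0v_1\cdots v_Jv_{J+1}$, where $J\approx L/m$ and $\alpha_2(v_k)\approx2^{-m}$ for $1\le k\le J$. Put
\[
\iota_k=\log\frac{\PP(v_k\mid u,v_0,\dots,v_{k-1})}{q_{v_k}}.
\]
By \eqref{e:crit} and the chain rule,
\[
\EE\log\frac{\PP(u)}{q_u}+\sum_{k=0}^{J+1}\EE\iota_k\le o(L)+O(J).
\]
We apply \eqref{e:over}, Lemma~\ref{l:tube} and \eqref{e:jensen} to each piece. The terms belonging to $u$, $v_0$ and $v_{J+1}$ are at least $-o(L)$. For $1\le k\le J$, the negative part of $\iota_k$ has expectation $o(m)$ as $m\to\infty$, uniformly in $N$. So for large $N$, the average of $\EE\iota_k^+$ over $1\le k\le J$ is $o(m)$.

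On the other hand, Lemma~\ref{l:tree} gives $q_{v_k}\le a_{v_k}\lesssim e^{-c_2m}$ for a constant $c_2>0$. If the conditional probability of $v_k$ exceeds $\eta_1$, then $\iota_k\ge c_2m-\log(1/\eta_1)-O(1)$. Markov's inequality, summed over the residue classes, proves \eqref{e:branch}.

Now let $\eta>0$, let $m_1$ be a large integer, and put $j'=j+m_1$ for $1\le j\le L$. Let $\tilde v$ be a conditionally independent copy of $v$ given $(u,v^{[j']})$. Then $(u,\tilde v)$ has the law of $(u,v)$. The points $T_v0$ and $T_{\tilde v}0$ both lie in $T_{v^{[j']}}K$, and both are within $O(M/R)$ of the line $\{\psi_u=0\}$. By \eqref{e:G3},
\[
|z(\tilde v)-z(v)|\lesssim2^{-j'}+M/R.
\]
So $|z(\tilde v)-z(v)|\le\eta2^{-j}$ if $m_1$ and $N$ are large.

By the BNC, only boundedly many values of $\tilde v^{[j'+m]}$ are compatible with the event $|T_{\tilde v}0-T_v0|<2^{-j'-m}$. The probability of this event is therefore at most $O(\eta_1)$ plus the term with index $j'$ in \eqref{e:branch}. Choose $\eta_1$ small and then $m$ large. For large $N$, the probability is then at most $\eta$ for all but $\eta L$ values of $j$. Off this event, $|z(\tilde v)-z(v)|\gtrsim2^{-j'-m}$, because both points lie within $O(M^{-10})$ of the line $z_1=\theta z_2+t$. This verifies (c) and completes the proof.
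\end{proof}

From now on, $\varepsilon$ is the constant of Theorem~\ref{t:flat}.

\begin{corollary}\label{c:D}
We have $D=1$.
\end{corollary}
\begin{proof}
Suppose $D<1$, and put $D'=(1+D)/2$. Let $\psi=(\xi,y)$ be admissible with $|\xi|=N$, and let $M=N^\varepsilon$. Then
\[
\mu\{|\psi|\le1\}\lesssim(M/N)^D\sum_{w\in\Lambda(\xi,M),\ |y_w|\le2M}q_w\,\mu\{|\psi_w|\le1\}.
\]
Let $\cB$ be the union of the cells containing one of these $\psi_w$ with $\mu\{|\psi_w|\le1\}\ge M^{-D'}$. For the cells above a single square, the corresponding strips $\{|\psi_w|\le1\}$ have bounded overlap on $K$. So there are $O(M^{D'})$ such cells, and $\cB$ is $(1-D)/3$-thin for large $N$. By Lemma~\ref{l:tube} and Theorem~\ref{t:flat},
\[
U(N)\lesssim(M/N)^D\bigl(N^{o(1)}M^{-D'}+N^{-\delta}M^{-D+o(1)}\bigr)=o(N^{-D}).
\]
This contradicts \eqref{e:D}.
\end{proof}

\section{Continuity of the density}\label{s:cont}

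\subsection{Fourier decay}
For admissible $\xi$, put $\widehat\mu(\xi)=\int e^{i\ip{\xi}{z}}\,d\mu_{\xi^\perp}(z)$.

\begin{proposition}\label{p:fourier}
There is $c_0\in(0,1)$ such that $|\widehat\mu(\xi)|\lesssim|\xi|^{-c_0}$ for all admissible $\xi$.
\end{proposition}
\begin{proof}
Let $|\xi|=N$ be large, and let $M=N^{\varepsilon'}$ and $\delta=M^{-C}$. Choose $C$ so large that every $u\in\Lambda_\delta$ has $\gamma(u)\le M^{-2}$ and $|u|\ge\log M$. Then choose $\varepsilon'$ so small that every word of $\Lambda=\Lambda(\xi,M/\delta)$ has length at least $\log M$. By \eqref{e:rec},
\[
|\widehat\mu(\xi)|\lesssim\sum_{u\in\Lambda_\delta}p_u\sum_{w\in\Lambda}p_w|\widehat\mu(\xi_{wu})|.
\]

Fix $u$. By \eqref{e:G2} there is an admissible unit vector $e_u$ such that $\xi_{wu}=t_{wu}e_u+O(1/M)$ for all $w\in\Lambda$, with $|t_{wu}|\approx M$. Put $G_u(t)=\widehat\mu(te_u)$. By \eqref{e:dist}, $\widehat\mu(\xi_{wu})=G_u(t_{wu})+O(1/M)$. Both $G_u$ and $G_u'$ are Fourier transforms of measures dominated by a multiple of an admissible projection of $\mu$. So Plancherel's theorem and Corollary~\ref{c:D} give
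\[
\sum_{|k|\lesssim M}\sup_{[k,k+1]}|G_u|^2\lesssim\int_{|t|\lesssim M}\bigl(|G_u|^2+|G_u'|^2\bigr)\,dt\lesssim MU(M)\le M^{o(1)}.
\]
Applying Cauchy--Schwarz first in $k$ and then in $u$, we get
\begin{equation}\label{e:CS}
|\widehat\mu(\xi)|^2\lesssim M^{-2}+M^{o(1)}\sum_{w,w'\in\Lambda}p_wp_{w'}\sum_{\substack{u\in\Lambda_\delta\\|t_{wu}-t_{w'u}|\le1}}p_u.
\end{equation}

By the first part of Lemma~\ref{l:dir}, the pairs with $\angle(\xi_w^\perp,\xi_{w'}^\perp)\le M^{-1/2}$ have total weight $\lesssim M^{-c/2}$. For any other pair, $\xi'=\xi_w-\xi_{w'}$ has length $\gtrsim M^{1/2}/\delta$. Suppose that $|t_{wu}-t_{w'u}|\le1$, and let the unit vector $e$ span a line in $Y_F$. Then $|\ip{\xi'}{A_ue}|\lesssim1$ and $|A_ue|\approx\delta$. So $A_uY_F$ comes within $O(M^{-1/2})$ of $(\xi')^\perp$. By the second part of Lemma~\ref{l:dir}, such words $u$ have total weight $\lesssim M^{-c/2}$. Hence the right side of \eqref{e:CS} is at most a negative power of $N$.
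\end{proof}

\subsection{Decay of oscillations}
Let $\varphi$ be smooth and supported in $[-1,1]$, with $\int\varphi=0$. For admissible $\psi=(\xi,y)$ put
\[
\Phi(\psi)=\Phi(\xi,y)=\int\varphi(\psi(z))\,d\mu_{\xi^\perp}(z).
\]
Then $\Phi(\xi,y)=0$ for $|y|>|\xi|+1$, and $\int|\Phi(\xi,y)|\,dy\lesssim1$. By \eqref{e:rec},
\begin{equation}\label{e:Phi}
\Phi(\psi)=\sum_{w\in\Lambda(\xi,M)}p_w(\xi^\perp)\Phi(\psi_w).
\end{equation}
Suppose that $\xi$ and $\xi'$ are admissible, have length $\approx M$, and lie in one square of side $1/M$. Then \eqref{e:dist} gives
\begin{equation}\label{e:square}
|\Phi(\xi,y)-\Phi(\xi',y)|\lesssim M^{-1}\mu\{z:|\ip{\xi}{z}+y|\le2\}.
\end{equation}
We now use Theorem~\ref{t:flat} twice, first for a bound in $L^1$ and then for a uniform bound.

\begin{proposition}\label{p:L1}
There is $\delta_1\in(0,1)$, independent of $\varphi$, such that $\int|\Phi(\xi,y)|\,dy\lesssim|\xi|^{-\delta_1}$.
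\end{proposition}
\begin{proof}
Let $|\xi|=N$ be large and $M=N^\varepsilon$. The support of $\Phi(\xi,\cdot)$ is covered by $O(N/M)$ intervals of length $M$. So it suffices to show that for each $y$,
\begin{equation}\label{e:local}
\int_{|x|\le M/2}|\Phi(\xi,y+x)|\,dx\lesssim(M/N)N^{-\delta_1}.
\end{equation}
Let $\psi=(\xi,y)$. Let $m$ be the measure which gives mass $p_w(\xi^\perp)$ to $\psi_w$, for each $w\in\Lambda(\xi,M)$ with $|y_w|\le2M$. By \eqref{e:Phi},
\[
\Phi(\xi,y+x)=\int\Phi(\xi',y'+x)\,dm(\xi',y')\qquad(|x|\le M/2).
\]
Since $D=1$, we have $p_w(\xi^\perp)\approx(M/N)q_w$. By Lemma~\ref{l:tube}, $m$ has total mass at most $(M/N)N^{o(1)}$.

Write $m_\Omega=m(\Omega\times\R)$. Call a cell above $\Omega$ \emph{heavy} if its mass exceeds $M^{c_0-1}m_\Omega$. The heavy cells form a $c_0$-thin set. By Theorem~\ref{t:flat}, they contribute $\lesssim(M/N)N^{-\delta}$ to \eqref{e:local}.

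For each square $\Omega$ with $m_\Omega>0$, fix one of the vectors $\xi_w\in\Omega$ and call it $\xi_\Omega$. By \eqref{e:square}, replacing $\xi'$ by $\xi_\Omega$ costs $O(m_\Omega/M)$ in \eqref{e:local}. Let $\nu_\Omega$ be the $y'$-marginal of the restriction of $m$ to the cells above $\Omega$ which are not heavy. It remains to bound
\[
f_\Omega(x)=\int\Phi(\xi_\Omega,y'+x)\,d\nu_\Omega(y').
\]
By Proposition~\ref{p:fourier} and $\widehat\varphi(0)=0$, the Fourier transform of $\Phi(\xi_\Omega,\cdot)$ has modulus
\[
|\widehat\varphi(t)||\widehat\mu(t\xi_\Omega)|\lesssim M^{-c_0}(1+t^2)^{-1/2}.
\]
Therefore
\[
\|f_\Omega\|_2^2\lesssim M^{-2c_0}\int\frac{|\widehat{\nu_\Omega}(t)|^2}{1+t^2}\,dt\approx M^{-2c_0}\iint e^{-|y'-y''|}\,d\nu_\Omega(y')\,d\nu_\Omega(y'')\lesssim M^{-c_0-1}m_\Omega^2.
\]
So $f_\Omega$ has $L^1$ norm $\lesssim M^{-c_0/2}m_\Omega$ on $[-M/2,M/2]$. Summing over $\Omega$ gives \eqref{e:local}.
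\end{proof}

\begin{proposition}\label{p:sup}
There is $\delta_2>0$ such that $|\Phi(\xi,y)|\lesssim|\xi|^{-1-\delta_2}$.
\end{proposition}
\begin{proof}
Let $|\xi|=N$ be large, $M=N^\varepsilon$ and $\psi=(\xi,y)$. Let $\cB$ be the union of the cells containing some $\psi_w$, with $w\in\Lambda(\xi,M)$, for which $|\Phi(\psi_w)|>M^{-1-\delta_1/2}$.

Fix a square $\Omega$ below $\cB$, and choose $\xi_\Omega$ as before. Proposition~\ref{p:L1}, applied to $\varphi$ and to $\varphi'$, gives
\[
\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|\Phi(\xi_\Omega,\cdot)|\lesssim M^{-\delta_1}.
\]
The error in \eqref{e:square} is at most $M^{-2+o(1)}$. So $\cB$ has $O(M^{1-\delta_1/2})$ cells above $\Omega$, and it is $(\delta_1/3)$-thin for large $N$. On $\cB$ we use the bound $|\Phi(\psi_w)|\lesssim U(M)\le M^{-1+o(1)}$. By \eqref{e:Phi}, Lemma~\ref{l:tube} and Theorem~\ref{t:flat},
\[
|\Phi(\psi)|\lesssim(M/N)\bigl(N^{o(1)}M^{-1-\delta_1/2}+N^{-\delta}M^{-1+o(1)}\bigr).\qedhere
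\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $\chi$ be smooth and supported in $[-1/2,1/2]$, with $\int\chi=1$. Take $\varphi(x)=\chi(x)-\frac12\chi(x/2)$. For admissible unit vectors $\xi$ put
\[
\varrho_k(\xi,x)=2^k\int\chi\bigl(2^k(\ip{\xi}{z}-x)\bigr)\,d\mu_{\xi^\perp}(z).
\]
By Proposition~\ref{p:sup}, $\varrho_k-\varrho_{k-1}=2^k\Phi(2^k\xi,-2^kx)=O(2^{-\delta_2k})$. By \eqref{e:dist}, $\varrho_k$ is Lipschitz in $(\xi,x)$ with constant $O(4^k)$. So $\varrho_k$ converges uniformly to a H\"older continuous function $\varrho$, which is the required density.

By \eqref{e:rec}, for every cut set $\Lambda$,
\begin{equation}\label{e:rho}
\varrho(\xi,x)=\sum_{w\in\Lambda}\frac{p_w(\xi^\perp)}{|\xi_w|}\,\varrho\Bigl(\frac{\xi_w}{|\xi_w|},\frac{x-\ip{\xi}{T_w0}}{|\xi_w|}\Bigr).
\end{equation}
If $\xi^\perp$ ranges over a compact subset of $\RP\setminus Y_F$, then $\xi_w$ is admissible for all long words $w$. So \eqref{e:rho} provides the density in these directions too, with the same H\"older exponent. By continuity, \eqref{e:rho} then holds for every $\xi^\perp\notin Y_F$ and every $x$.
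\end{proof}

\section{Consequences and examples}\label{s:cons}

\subsection{The natural weights}\label{ss:natural}
Let $1<s\le2$ be the affinity dimension. By the Schauder--Tychonoff theorem, there are a probability measure $m$ on $Y_F$ and a number $\lambda>0$ such that, for all continuous $f$,
\[
\sum_i\int\|A_i|Y\|^{2-s}|\det A_i|^{s-1}f(A_iY)\,dm(Y)=\lambda\int f\,dm.
\]
For a unit vector $\xi$ with $V=\xi^\perp\notin Y_F$, put $g(V)=\int|\ip{\xi}{e_Y}|^{2-s}\,dm(Y)$, where $e_Y$ is a unit vector in $Y$. This function is smooth and positive. The functions
\[
p_i(V)=\lambda^{-1}|A_i^\top\xi|^{2-s}|\det A_i|^{s-1}\,g(A_i^{-1}V)/g(V)
\]
sum to $1$, so they are weights. By \eqref{e:G1}, $p_w\approx\lambda^{-|w|}\alpha_1(w)\alpha_2(w)^{s-1}$. The definition of $s$ now forces $\lambda=1$.

For these weights $a_w\approx\alpha_2(w)^{s-1}$, so \eqref{e:Hs} is equivalent to \eqref{e:H}, and Theorem~\ref{t:A} applies.

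\subsection{Slices, projections and Hausdorff measure}
Lemma~\ref{l:geom} and \eqref{e:dist} hold on any compact subset of $\RP\setminus Y_F$, with constants depending on that subset.

\begin{proof}[Proof of Theorem~\ref{t:B} (i)--(iii)]
(i) The terms of \eqref{e:rho} are consistent under refinement of the cut set. So they define a measure of total mass $\varrho(\xi,x)$ on $\mathcal I^{\mathbb N}$. The cylinder of $w$ has mass $\lesssim\alpha_2(w)^{s-1}$, and it has mass zero unless $T_wK$ meets $\ell$. By the BNC, the image of this measure on $K\cap\ell$ gives mass $\lesssim r^{s-1}$ to every ball of radius $r$. Hence $\cH^{s-1}(K\cap\ell)\gtrsim\varrho(\xi,x)$.

Conversely, $\diam(T_wK\cap\ell)\lesssim\alpha_2(w)$ by \eqref{e:G3}. If $\tau$ is the H\"older exponent of $\varrho$, then
\[
\sum_{\substack{w\in\Lambda_\delta\\T_wK\cap\ell\ne\varnothing}}\alpha_2(w)^{s-1}\lesssim\delta^{-1}\mu\{z:|\ip{\xi}{z}-x|\le2\delta\}\lesssim\varrho(\xi,x)+\delta^\tau.
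\]
Letting $\delta\to0$ gives the upper bound. There is a constant $C$ with $\alpha_2(w)\gtrsim\delta^C$ for $w\in\Lambda_\delta$. So if $\varrho(\xi,x)=0$, the sum still tends to $0$ when the exponent $s-1$ is lowered by any $c<\min\{s-1,\tau/C\}$.

(ii) Each $T_wK$ is covered by $O(1/\gamma(w))$ balls of radius $\alpha_2(w)$. Thus $\cH^s(K)\lesssim\sup_k\sum_{|w|=k}p_w=1$.

By the BNC, a ball $B$ of radius $r$ meets boundedly many sets $T_wK$ with $\alpha_2(w)\le r<\alpha_2(w^-)$. By \eqref{e:G1}, each $T_w^{-1}B$ lies in an admissible strip of width $O(r/\alpha_1(w))$. Since $\varrho$ is bounded on admissible directions,
\[
\mu(B)\lesssim\max_wp_w\,r/\alpha_1(w)\approx r^s.
\]
Hence $\cH^s(K)>0$. Formula \eqref{e:AR} holds under the BNC \cite[\S5.1]{AR}, and together with (i) it gives $\dimA K\le1+(s-1)$.

(iii) A continuous probability density is positive on some interval. So the projection of $K$ along any $V\notin Y_F$ has non-empty interior. For an arbitrary $V$, \eqref{e:two} provides a word $g$ with $A_g^{-1}V\notin Y_F$. Then the projection of $T_gK$ along $V$ has non-empty interior. Thus every projection of $K$ has non-empty interior. The same then holds for every projection of every $T_wK$, which proves the claim.
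\end{proof}

\subsection{Conformal dimension}
A homeomorphism $F$ from $K$ onto a metric space is a \emph{quasisymmetry} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(Fz,Fz')\le\eta(t)\,d(Fz,Fz'')$ whenever $|z-z'|\le t|z-z''|$. We use two consequences of \cite[Proposition~10.8]{Hei}.
\begin{itemize}
\item If $E_1\subset E_2$, then $\diam FE_1\le\eta(2\diam E_1/\diam E_2)\diam FE_2$.
\item If $\diam(E_1\cup E_2)\lesssim\diam E_2$, then $\diam FE_1\lesssim\diam FE_2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:B} (iv)]
Fix $0<\beta<1$ and $p>s/(s-1)$, and let $\delta>0$ be small. Put $d(w)=\diam F(T_wK)$.

By Theorem~\ref{t:A} there is $c>0$ such that, for each admissible unit vector $\xi$, we have $\varrho(\xi,\cdot)\ge c$ on an interval $I_\xi$ of length $c$. In particular, $\diam T_wK\approx\alpha_1(w)$. By \eqref{e:rho} and the boundedness of $\varrho$,
\begin{equation}\label{e:thick}
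\sum_{u\in\Lambda_\delta,\ x\in\ip{\xi}{T_uK}}\alpha_2(u)^{s-1}\gtrsim1\qquad(x\in I_\xi).
\end{equation}

\emph{A random Cantor set.} Fix an admissible $\xi$, and a word $w_0$ so long that $\gamma(w)\le\delta$ for every extension $w$ of $w_0$. We build a tree of words with root $w_0$. Given a node $w$, let $e=\xi_w/|\xi_w|$, and take points $x_1<\dots<x_J$ in $I_e$ at spacing $10\delta$, with $J\approx1/\delta$. The children of $w$ are the words $wu$ with $u\in\Lambda_\delta$ and $x_j\in\ip{e}{T_uK}$ for some $j$. Children belonging to different $j$ give cylinders at distance $\gtrsim\delta\alpha_1(w)$ from each other.

For each $j$, independently, choose one such word $u_j$, with probability $\pi_w(u)$ proportional to $\alpha_2(u)^{s-1}$. By \eqref{e:thick}, $\pi_w(u)\lesssim\alpha_2(u)^{s-1}$. Starting from $w_0$, these choices define a random Cantor set $E\subset K$. Let $\pi(w)$ be the probability that the node $w$ is chosen.

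\emph{The image of $E$ is large.} Pick $z_j\in T_{wu_j}K$ with $\ip{e}{T_w^{-1}z_j}=x_j$. By \eqref{e:G3} and $\gamma(w)\le\delta$, we have $|z_j-z_{j+1}|\lesssim\delta\alpha_1(w)$. Also $|z_1-z_J|\gtrsim\alpha_1(w)$. The triangle inequality in $F(K)$ therefore gives $\sum_jd(wu_j)\gtrsim d(w)$. Moreover $d(wu_j)\le\eta(C\delta)d(w)$. All constants here are independent of $\delta$, so for small $\delta$,
\[
\sum_jd(wu_j)^\beta\ge d(w)^\beta.
\]
Hence $E$ carries a probability measure $\lambda_E$ which gives each chosen node $w$ mass at most $(d(w)/d(w_0))^\beta$.

\emph{The set $E$ is spread out.} Put $\kappa=(s-1)(p-1)-1>0$. Summing over the children of a node, we get
\[
\sum_u\frac{\pi_w(u)^p}{\gamma(u)}\lesssim\sum_u\pi_w(u)\,\alpha_1(u)\,\alpha_2(u)^{\kappa}\lesssim J\delta^{1+\kappa}.
\]
We fix $\delta$ so that the left side is at most $1/2$. From now on, constants may depend on $\delta$. Since $\gamma(wu)\ge\gamma(w)\gamma(u)$, the sum of $\pi(w)^p/\gamma(w)$ over all nodes is finite.

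Let $Q$ be a dyadic square of side $r<\alpha_2(w_0)$. If $E$ meets $Q$, then some chosen node $w$ has $T_wK\cap Q\ne\varnothing$ and is the first on its branch with $\alpha_2(w)\le r$. By the BNC, each square $Q$ has boundedly many such candidate nodes. Each node $w$ is a candidate for $O(1/\gamma(w))$ squares. Therefore
\begin{equation}\label{e:mod}
\sum_Q\PP(E\cap Q\ne\varnothing)^p<\infty.
\end{equation}

\emph{Conclusion.} Let $(U_k)$ be a cover of $F(K)$ by non-empty open sets of small diameter. Cover each $F^{-1}U_k$ by at most four dyadic squares which meet it and have side comparable to its diameter. For each square $Q$ that is used, fix one corresponding index $k(Q)$.

If $\lambda_E(Q)>0$, then $E\cap Q$ has more than one point. So there is a deepest chosen node $w$ with $E\cap Q\subset T_wK$. By the separation of its children, $\alpha_1(w)\lesssim\diam Q$. Hence $\lambda_E(Q)\lesssim d(w)^\beta\lesssim(\diam U_{k(Q)})^\beta$. Sum over $Q$, take expectations, and apply H\"older's inequality with $p'=p/(p-1)$ together with \eqref{e:mod}:
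\[
1\lesssim\sum_Q(\diam U_{k(Q)})^\beta\,\PP(E\cap Q\ne\varnothing)\lesssim\Bigl(\sum_k(\diam U_k)^{\beta p'}\Bigr)^{1/p'}.
\]
Thus $\dimH F(K)\ge\beta p'$. Letting $\beta\to1$ and $p'\to s$ completes the proof.
\end{proof}

\subsection{Examples}\label{ss:examples}
Let $n\ge2$, $1/n<a<1$ and $0<b<a/n$. Let $\tau>0$ be so small that the maps
\[
T_i(z)=\begin{pmatrix}a&i\tau\\0&b\end{pmatrix}z+\begin{pmatrix}t_i\\i\end{pmatrix},\qquad i=1,\dots,n,
\]
are contractions; the numbers $t_i$ are arbitrary. This system is dominated. It is strongly separated, as one sees from the second coordinate.

The transposed matrices act on the directions $(1,\theta)$ by $\theta\mapsto(b\theta+i\tau)/a$. Since $b/a<1/n$, the sets $A_i^{-1}X_F$ are pairwise disjoint. The affinity dimension is
\[
s=1+\frac{\log(na)}{\log(1/b)},
\]
and it takes every value in $(1,2)$ as $a$ and $b$ vary.

Domination and both separation properties persist under small perturbations of the matrices and translations, and $s$ varies continuously. Irreducibility is an open and dense condition. Hence every irreducible system near one of these examples satisfies all the conclusions of Theorem~\ref{t:B}.

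\begin{thebibliography}{CSWZ}

\bibitem[ABK]{ABK} R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, \emph{Slices of the Takagi function}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 2361--2398.

\bibitem[AR]{AR} R. Anttila and A. Rutar, \emph{Fibre stability for dominated self-affine sets}, arXiv preprint, 2024.

\bibitem[Ba]{Bar} B. B\'ar\'any, \emph{Hausdorff measure of dominated planar self-affine sets with large dimension}, arXiv preprint, 2024.

\bibitem[BHR]{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. \textbf{216} (2019).

\bibitem[BKK]{BKK} B. B\'ar\'any, A. K\"aenm\"aki and I. Kolossv\'ary, \emph{Projections of self-affine sets onto lines}, arXiv:2607.14740.

\bibitem[BKY]{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, \emph{Finer geometry of planar self-affine sets}, arXiv:2107.00983.

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. \textbf{174} (2011).

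\bibitem[BHL]{BHL} I. Binder, H. Hakobyan and W.-B. Li, \emph{Conformal dimension of the Brownian graph}, Duke Math. J. \textbf{174} (2025).

\bibitem[BFLM]{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[CSWZ]{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006).

\bibitem[He]{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[Ho]{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014).

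\bibitem[HL]{HL} I. Hueter and S. P. Lalley, \emph{Falconer's formula for the Hausdorff dimension of a self-affine set in $\R^2$}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 77--97.

\bibitem[LPZ]{LPZ} J. Li, W. Pan and Z. Zhang, \emph{Dimension of affine iterated function systems on $\R^d$}, arXiv:2610.15485.

\bibitem[LS]{LS} J. Li and T. Sahlsten, \emph{Fourier transform of self-affine measures}, Adv. Math. \textbf{374} (2020).

\bibitem[Ma]{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. \textbf{4} (1954).

\bibitem[MY]{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. \textbf{154} (2001).

\bibitem[Ra]{Rap} A. Rapaport, \emph{A self-similar measure with dense rotations, singular projections and discrete slices}, Adv. Math. \textbf{321} (2017).

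\bibitem[Sh]{Shm} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[Wu]{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\end{thebibliography}

\end{document}
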